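\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vb}{\partial^{\operatorname{vis}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}

\title[Hardy inequalities and the choice of the kernel]{Fractional Hardy inequalities, visibility,\\ and the choice of the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the visual boundary condition implies a fractional Hardy inequality for every elliptic stable energy. The kernel may be singular, it may act on vector fields through projected differences, and only short jumps are needed. We then determine the stable energies which can replace the Gagliardo seminorm in the $(s,p)$-Hardy inequality on \emph{all} open sets. For $sp\ge1$ these are the elliptic ones, and for $sp<1$ those which are elliptic in every cone of directions. In particular, the fractional Hardy and Hardy--Korn inequalities are equivalent on every open set.
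\end{abstract}

\maketitle

\section{Introduction}

This paper is about the right-hand side of the fractional $(s,p)$-Hardy inequality
\begin{equation}\label{hardy}
\int_G\frac{|u(x)|^p}{d(x)^{sp}}\,dx\le C\int_G\int_G\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy\,dx,\qquad u\in C_0^\infty(G).
\end{equation}
Here and below $n\ge2$, $0<s<1$, $1\le p<\infty$, the set $G\subsetneq\R^n$ is open and non-empty, and $d(x)=\dist(x,\R^n\setminus G)$.

For bounded Lipschitz domains, Dyda~\cite{Dy} found that \eqref{hardy} holds exactly when $sp>1$. Ihnatsyeva, Lehrb\"ack, Tuominen and V\"ah\"akangas \cite[Theorem~4.1]{ILTV} proved \eqref{hardy}, for $p>1$ and $sp<n$, under the \emph{visual boundary condition}
\begin{equation}\label{visual}
\Ha^\lambda_\infty(\vb_{x,c}G)\ge C_0\,d(x)^\lambda\quad\text{for all }x\in G,\qquad\text{where }\lambda>n-sp.
\end{equation}
The set $\vb_{x,c}G$ consists of the boundary points that can be joined to $x$ by a $c$-John curve. This condition is due to Koskela and Lehrb\"ack~\cite{KL}, who used it, for $p>1$, to obtain the weighted inequality
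\begin{equation}\label{weighted}
\int_G|u|^p\,d^{-sp}\,dx\le C\int_G|\nabla u|^p\,d^{\,p-sp}\,dx,\qquad u\in C_0^\infty(G).
\end{equation}
Azzam~\cite{Az} later derived large visual boundaries, in dimensions $\lambda<n-1$, from thickness of the complement. Dyda and V\"ah\"akangas proved \eqref{hardy} for plump sets with a thick or thin boundary~\cite{DV1}, and characterized it by capacities~\cite{DV2}. These results on \eqref{hardy} use full differences in all directions.

We ask how much of the right-hand side is really needed. Let $N\ge1$. A \emph{spectral measure} is a finite Borel measure $\mu$ on $S^{n-1}\times S^{N-1}$. The energy of $u\colon G\to\R^N$ is
\begin{equation}\label{energy}
\E_\mu(u;G)=\int_G\iint\chi_G(x+t\omega)\,\frac{|\eta\cdot(u(x+t\omega)-u(x))|^p}{|t|^{1+sp}}\,dt\,d\mu(\omega,\eta)\,dx,
\end{equation}
where $t$ runs over $\R$. For $0<\tau<1$, we write $\E^\tau_\mu(u;G)$ for the part of this integral in which $|t|<\tau d(x)$. The set $G$ \emph{admits a $\mu$-Hardy inequality} if
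\[
H(u):=\int_G|u|^p\,d^{-sp}\,dx\le C\,\E_\mu(u;G),\qquad u\in C_0^\infty(G;\R^N).
\]
If $N=1$, then $\eta$ plays no role and we regard $\mu$ as a measure on $S^{n-1}$. The surface measure $\sigma$ gives \eqref{hardy}. We call $\mu$ \emph{elliptic} if
\[
\int|\omega\cdot\xi|\,|\eta\cdot v|\,d\mu(\omega,\eta)>0\qquad\text{for all }\xi\in\R^n\setminus\{0\},\ v\in\R^N\setminus\{0\}.
\]
We call it \emph{totally elliptic} if $\int_{\Gamma\times S^{N-1}}|\eta\cdot v|\,d\mu>0$ for all $v\ne0$ and all non-empty open sets $\Gamma=-\Gamma\subset S^{n-1}$. The second property implies the first.

Our first main result, Theorem~\ref{t.local}, shows that \eqref{visual} implies $H(u)\le C\E^\tau_\mu(u;G)$ for every elliptic $\mu$ and every $\tau$. In fact, this inequality is equivalent to \eqref{weighted}. Theorem~\ref{t.regional} then dispenses with visibility: on an arbitrary open set, the $\mu$-Hardy inequality is equivalent to \eqref{hardy}, and to an explicit volume condition, provided that
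\begin{equation}\label{class}
sp\ge1\text{ and $\mu$ is elliptic,}\qquad\text{or}\qquad sp<1\text{ and $\mu$ is totally elliptic.}
\end{equation}
In both theorems the assumption on $\mu$ is necessary. Two special cases illustrate the results.

\begin{corollary}\label{c.intro}
\textup{(1)} If $G$ satisfies \eqref{visual} and $0<\tau<1$, then
\[
H(u)\le C\sum_{k=1}^n\int_G\int_{|t|<\tau d(x)}\frac{|u(x+te_k)-u(x)|^p}{|t|^{1+sp}}\,dt\,dx,\qquad u\in C_0^\infty(G).
\]
\textup{(2)} An open set $G$ satisfies \eqref{hardy} if and only if it satisfies the Hardy--Korn inequality
\[
H(u)\le C\int_G\int_G\frac{|(u(x)-u(y))\cdot(x-y)|^p}{|x-y|^{n+sp+p}}\,dy\,dx,\qquad u\in C_0^\infty(G;\R^n).
\]
\end{corollary}

For $N=1$ we also treat the elliptic measures not covered by \eqref{class}. Theorem~\ref{t.scalar} characterizes the $\mu$-Hardy inequality by an isoperimetric condition. When $sp<1$, the resulting class of open sets determines, and is determined by, the symmetrized support of $\mu$. If $N\ge2$, $sp<1$, and $\mu$ is elliptic but not totally elliptic, we do not have a characterization. In that case we only show that \eqref{weighted} is sufficient and \eqref{hardy} is necessary.

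The Hardy--Korn inequality was proved by Mengesha~\cite{Me} in the half-space for $sp\ne1$, and by Harutyunyan and Mikayelyan~\cite{HM} in bounded $C^1$ domains for $sp>1$. Fractional Korn inequalities are known in $\R^n$~\cite{SM}, in uniform domains and, in a truncated form, in John domains~\cite{Ac}. For a general open set we cannot start from such a comparison of seminorms. The energy vanishes on certain non-constant polynomials, such as infinitesimal rotations, and a direct estimate of their gradients costs a fixed multiple of $H(u)$. The main step of our proof, Lemma~\ref{l.dich}, makes this multiple small. It says that near each point either the set is dense at a much larger scale, or the boundary is thick away from the zeros of these polynomials. The case $sp=1$ requires a further argument, given in Lemma~\ref{l.kill}.

Section~\ref{s.not} fixes the notation, and Section~\ref{s.comp} compares the energy with polynomial approximation. The main theorems are stated and proved in Section~\ref{s.main}. Section~\ref{s.counter} shows that the assumptions on $\mu$ are sharp, and Section~\ref{s.appl} contains two applications.

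\section{Notation and preliminaries}\label{s.not}

\subsection{Basic notation and Whitney balls}
We write $\alpha=sp$, so that $0<\alpha<p$. The double integral in \eqref{hardy} is denoted by $|u|^p_{W^{s,p}(G)}$. Functions with compact support in $G$ are extended by zero. Balls are open, and $LB$ is the ball concentric with $B$ with $L$ times its radius. We often use the function
\[
h(a)=\min\{1,\max\{0,a-1\}\}.
\]
Constants implied by $\lesssim$ and $\simeq$ may depend on $n,N,s,p,\mu,\tau$ and on the constants in the assumptions on $G$. Any further dependence is indicated. If no $\tau$ is given, then $\tau=1/2$.

Put $\kappa=\tau/40$. Choose a maximal family of points $x_i\in G$ such that, with
\[
d_i=d(x_i),\qquad b_i=B(x_i,\kappa d_i),
\]
the balls $\frac1{10}b_i$ are pairwise disjoint. Then the balls $\frac12b_i$ cover $G$. The balls $8b_i$ have bounded overlap and form a locally finite family in $G$. If $x,y\in8b_i$, then $d(x)\simeq d_i$ and $|x-y|<\tau d(x)$. If $b_j$ meets $b_i$, then $b_j\subset4b_i$. We fix a partition of unity $\phi_i\in C_0^\infty(b_i)$ on $G$, with $\phi_i\ge0$, $|\nabla\phi_i|\lesssim1/d_i$, and $\phi_i\gtrsim1$ on $\frac12b_i$.

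Let $\Lambda\ge1$, $a>0$ and $y\in\R^n$. By comparing volumes, $y\in B(x_i,\Lambda d_i)$ for at most $C\Lambda^n$ indices with $a\le d_i<2a$. Hence
\begin{equation}\label{count}
\sum_{i:\,d_i\ge a}d_i^{-\alpha}\chi_{B(x_i,\Lambda d_i)}(y)\lesssim\Lambda^na^{-\alpha}.
\end{equation}
Taking $a=d(y)/\rho$ and integrating, we get for all $\rho>0$ that
\begin{equation}\label{layer}
\sum_i(\rho d_i)^{-\alpha}\int_{B(x_i,\Lambda d_i)\cap\{0<d\le\rho d_i\}}|u|^p\lesssim\Lambda^nH(u).
\end{equation}
For $\rho=2\Lambda$ the restriction $d\le\rho d_i$ is void.

\subsection{Jumps}
We call the pair $(x,y)$, where $y=x+t\omega$ in \eqref{energy}, a \emph{jump}. The integral is symmetric in $x$ and $y$. Integration in $t$ gives two estimates.
\begin{itemize}
\item[(J1)] Jumps that have an endpoint in a set $A$ and satisfy $|u(x)-u(y)|\lesssim\min\{1,|x-y|/r\}$ contribute at most $Cr^{-\alpha}|A|$ to the energy.
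\item[(J2)] If $u=0$ outside $G$, then jumps with $|x-y|\ge L\max\{d(x),d(y)\}$ contribute at most $CL^{-\alpha}H(u)$ to $\E_\mu(u;\R^n)$.
\end{itemize}
By mollification, all our Hardy inequalities extend to Lipschitz functions with compact support in $G$. For $N=1$ we write $\Sigma_\mu=\spt\mu\cup(-\spt\mu)$.

\subsection{Visual boundary and cells}
For $\lambda\ge0$, the content $\Ha^\lambda_\infty(E)$ is the infimum of $\sum r_k^\lambda$ over all finite or countable covers of $E$ by balls with radii $r_k$. Let $c\ge1$. A point $w\in\partial G$ belongs to $\vb_{x,c}G$ if there is a curve $\gamma\colon[0,\ell]\to\R^n$, parameterized by arc length, with $\gamma(0)=w$, $\gamma(\ell)=x$ and $d(\gamma(t))\ge t/c$. Then $d(x)\le\ell\le c\,d(x)$. This set contains the visual boundary as defined in \cite[\S2.4]{ILTV}.

Let $x\in G$, $\Lambda\ge1$ and $0<\rho<1/4$. The \emph{regional cell} of $x$ is $G\cap B(x,3\Lambda d(x))$. The \emph{local cell} of $x$ is the component containing $x$ of the open set
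\[
\{y\in B(x,3\Lambda d(x)):d(y)>\rho\,d(x)/3\}.
\]
The cell of $x_i$, of either kind, is denoted by $U_i$.

\subsection{Polynomials}
For polynomials $P$ of bounded degree and balls $B$ of radius $r$ we use the equivalence of norms, Markov's inequality $\sup_B|DP|\le Cr^{-1}\sup_B|P|$, and the following form of the Remez inequality~\cite{BG}:
\begin{equation}\label{remez}
\sup_B|P|^p\le C_\theta\,r^{-n}\int_E|P|^p\qquad\text{if }E\subset B\text{ and }|E|\ge\theta|B|.
\end{equation}

\section{Comparison results}\label{s.comp}

\subsection{Fields without energy}
Let $\Nu$ be the space of polynomial maps $P\colon\R^n\to\R^N$ with
\begin{equation}\label{null}
\partial_\omega(\eta\cdot P)=0\qquad\text{for all }(\omega,\eta)\in\spt\mu.
\end{equation}
It is invariant under translations, dilations and differentiation. Subtracting an element of $\Nu$ from $u$ does not change the integrand in \eqref{energy}. If $N=1$ and $\mu$ is elliptic, then $\Nu$ consists of the constants. The use of the Nullstellensatz below goes back to Smith~\cite{Sm}.

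\begin{lemma}\label{l.null}
Let $\mu$ be elliptic.
\begin{itemize}
\item[(a)] $\Nu$ is finite-dimensional, and every distributional solution of \eqref{null} in a ball is the restriction of an element of $\Nu$.
\item[(b)] For all $R,\eps>0$ there is $\delta>0$ with the following property. If $P\in\Nu$ and $\sup_{B(0,R)}|P|\ge1$, then there are finitely many balls $B(z_k,r_k)$ such that $\delta\le r_k\le1$, $\sum_kr_k^{n-1}\le\eps$, and $|P|\ge\delta$ on $B(0,R)\setminus\bigcup_kB(z_k,r_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Consider the polynomials $\prod_{k=1}^N(\omega_k\cdot\xi)$, where $(\omega_k,\eta_k)\in\spt\mu$ and $\eta_1,\dots,\eta_N$ is a basis of $\R^N$. The corresponding differential operators annihilate every solution. Let $\xi\in\mathbb C^n\setminus\{0\}$, and let $\xi'\neq0$ be its real or imaginary part. By ellipticity, the vectors $\eta$ with $(\omega,\eta)\in\spt\mu$ and $\omega\cdot\xi'\ne0$ span $\R^N$. So one of our polynomials is non-zero at $\xi$. By the Nullstellensatz, the ideal they generate contains $\xi_1^m,\dots,\xi_n^m$ for some $m$. Thus every solution is a polynomial of degree less than $nm$.

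(b) Let $0\ne P\in\Nu$ and $P(z)=0$. Some derivative $Q=D^\beta P\in\Nu$, $|\beta|\ge0$, has $Q(z)=0$ and $DQ(z)\ne0$. If $DQ(z)=v\xi^T$ had rank one, then $(\eta\cdot v)(\omega\cdot\xi)$ would vanish on $\spt\mu$. So the rank is at least two. By the implicit function theorem, the zeros of $P$ lie in countably many $(n-2)$-dimensional submanifolds. Hence the zeros in $\overline B(0,R)$ can be covered by finitely many balls with $r_k\le1$ and $\sum r_k^{n-1}\le\eps$. On the rest of $\overline B(0,R)$ there is a positive lower bound for $|P|$, and for all nearby elements of $\Nu$. The claim follows from the compactness of the unit sphere of $\Nu$.
\end{proof}

\subsection{The whole space}
For the energy in Corollary~\ref{c.intro}(2) and $p>1$, the next estimate is due to Scott and Mengesha~\cite{SM}.

\begin{lemma}\label{l.whole}
If $\mu$ is elliptic, then $|u|^p_{W^{s,p}(\R^n)}\lesssim\E_\mu(u;\R^n)$ for $u\in C_0^\infty(\R^n;\R^N)$.
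\end{lemma}

\begin{proof}
Let $\varphi_j=2^{jn}\varphi(2^j\cdot)$, $j\in\Z$, be a Littlewood--Paley resolution with $\hat\varphi\in C_0^\infty(\R^n\setminus\{0\})$. Then $|u|^p_{W^{s,p}(\R^n)}\simeq\sum_j2^{j\alpha}\|\varphi_j*u\|_p^p$; see \cite[\S6.3]{BL}. The matrix
\[
A(\xi)=\int\!\int_1^2|e^{it\omega\cdot\xi}-1|^2\,\eta\eta^T\,dt\,d\mu
\]
is smooth, and by ellipticity it is positive definite for $\xi\ne0$. So $\hat\Phi=\hat\varphi A^{-1}$ defines a matrix-valued Schwartz function $\Phi$. With $\Delta_zf=f(\cdot+z)-f$, taking Fourier transforms shows that
\[
\varphi*u=\int\!\int_1^2(\Delta_{-t\omega}\Phi\,\eta)*(\eta\cdot\Delta_{t\omega}u)\,dt\,d\mu.
\]
The inequalities of Young and H\"older and a dilation give
\[
\|\varphi_j*u\|_p^p\lesssim\int\!\int_{2^{-j}}^{2^{1-j}}\|\eta\cdot\Delta_{t\omega}u\|_p^p\,\frac{dt}t\,d\mu.
\]
Multiply by $2^{j\alpha}$ and sum over $j$.
\end{proof}

\subsection{Poincar\'e inequalities}
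For $b\subset D$, let $\E_\mu(u;b,D)$ denote the part of $\E_\mu(u;D)$ in which $x\in b$.

\begin{lemma}\label{l.transport}
Let $b$ be a ball of radius $r$ in an open set $D$, and let $Y\subset D\cap Lb$ be measurable. Suppose that, for some $\gamma>0$,
\begin{equation}\label{chord}
\int|\eta\cdot v|^p\,|\{t:y+t\omega\in b\}|\,d\mu\ge\gamma r|v|^p\qquad\text{for all }y\in Y,\ v\in\R^N.
\end{equation}
Then
\[
\int_Y|u|^p\le C\Big(\int_b|u|^p+r^\alpha\E_\mu(u;b,D)\Big),
\]
where $C$ depends only on $L,\gamma,s,p$ and the mass of $\mu$. Condition \eqref{chord} holds with $\gamma=\gamma(\mu,p,L)$ in each of the following cases:
\begin{itemize}
\item[(i)] $\mu$ is totally elliptic;
\item[(ii)] $\mu$ is elliptic and $L=L(\mu)\in(1,2)$ is close enough to $1$;
\item[(iii)] $N=1$, and each $y\in Y$ lies on a line with direction in $\Sigma_\mu$ that meets $\frac34b$.
\end{itemize}
\end{lemma}

\begin{proof}
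Take $v=u(y)$ in \eqref{chord}. If $x=y+t\omega\in b$, then $|t|\le(L+1)r$ and
\[
|\eta\cdot u(y)|^p\le2^p|u(x)|^p+2^p|\eta\cdot(u(y)-u(x))|^p.
\]
Integrate over $y\in Y$ and, for fixed $\omega$ and $t$, change the variable from $y$ to $x$. This gives the estimate.

For the last statement let $b=B(0,1)$. The left-hand side of \eqref{chord} is continuous in $(y,v)$. The directions of the lines through $y$ that meet $b$ form a non-empty open symmetric set, which is $\{\omega:\omega\cdot y\ne0\}$ if $|y|=1$. So for $|v|=1$ the left-hand side is positive for all $y$ in case (i), for $|y|\le1$ in case (ii), and on the closed set $\overline B(0,\frac34)+\R\Sigma_\mu$ in case (iii). Compactness finishes the proof.
\end{proof}

\begin{lemma}\label{l.poincare}
Let $\mu$ be elliptic, $u\in C^\infty(\R^n;\R^N)$, and let $b$ be a ball of radius $r$. Then
\[
\inf_{P\in\Nu}\int_b|u-P|^p\lesssim r^\alpha\E_\mu(u;2b).
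\]
\end{lemma}

\begin{proof}
We may take $b=B(0,1)$. If the claim fails, there are smooth $u_k$ with $\E_\mu(u_k;2b)\to0$ whose norm and distance from $\Nu$ in $L^p(b)$ both equal $1$. By Lemma~\ref{l.transport}(ii) they are bounded in $L^p(Lb)$ for some $L\in(1,2)$. Let $\zeta\in C_0^\infty(Lb)$ equal $1$ on $b$. Since $|\zeta(x)-\zeta(y)|\lesssim\min\{1,|x-y|\}$,
\[
\E_\mu(\zeta u_k;\R^n)\lesssim\E_\mu(u_k;Lb)+\int_{Lb}|u_k|^p\lesssim1.
\]
By Lemma~\ref{l.whole} and the compactness of the embedding $W^{s,p}(b)\subset L^p(b)$, a subsequence converges in $L^p(b)$ to some $u$ at distance $1$ from $\Nu$. By Fatou's lemma, the continuous function
\[
(\omega,\eta,t)\mapsto\int_{b\cap(b-t\omega)}|\eta\cdot(u(x+t\omega)-u(x))|^p\,dx
\]
vanishes almost everywhere with respect to $d\mu\,dt$, and hence on $\spt\mu\times\R$. So $u$ solves \eqref{null} in $b$. This contradicts Lemma~\ref{l.null}(a).
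\end{proof}

\subsection{Approximation on cells}
Let $\mu$ be elliptic and $u\in C_0^\infty(G;\R^N)$. From now on, $P_i\in\Nu$ is a best approximation of $u$ in $L^p(4b_i)$, and $E_i=\E_\mu(u;8b_i)$. Only finitely many $P_i$ are non-zero. We have
\begin{equation}\label{Pi}
d_i^{-\alpha}\int_{4b_i}|u-P_i|^p\lesssim E_i,\qquad\sum_iE_i\lesssim\E^\tau_\mu(u;G).
\end{equation}
If $b_j$ meets $b_i$, then $b_i\subset4b_j$, and therefore
\begin{equation}\label{neigh}
\sup_{b_i}\big(|P_i-P_j|+d_i|DP_i-DP_j|\big)^p\lesssim d_i^{\alpha-n}(E_i+E_j).
\end{equation}
Let $\tilde u=\sum_j\phi_jP_j\in C_0^\infty(G;\R^N)$. On $b_i$ we have $\tilde u-P_i=\sum_j\phi_j(P_j-P_i)$. So \eqref{Pi} and \eqref{neigh} give
\begin{equation}\label{smooth}
H(u-\tilde u)+\int_G|D\tilde u|^pd^{\,p-\alpha}\lesssim\E^\tau_\mu(u;G)+\sum_id_i^{\,n+p-\alpha}\sup_{b_i}|DP_i|^p.
\end{equation}

\begin{lemma}\label{l.cell}
The sum $\sum_id_i^{-\alpha}\int_{U_i}|u-P_i|^p$ is at most $C_{\Lambda,\rho}\,\E^\tau_\mu(u;G)$ for local cells. If $\mu$ is totally elliptic, it is at most $C_\Lambda\,\E_\mu(u;G)$ for regional cells.
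\end{lemma}

\begin{proof}
For regional cells, apply Lemma~\ref{l.transport}(i) to $u-P_i$ with $b=4b_i$ and $D=G$. Then use \eqref{Pi} and the bounded overlap.

For local cells, let the constants depend on $\Lambda$ and $\rho$, and put $I(i)=\{j:b_j\cap U_i\ne\emptyset\}$. If $j\in I(i)$, then $d_j\simeq d_i$ and $|x_i-x_j|\lesssim d_i$. Thus each $I(i)$ has boundedly many elements, and each $j$ lies in boundedly many sets $I(i)$. Since $U_i$ is connected, each $b_j$ with $j\in I(i)$ is joined to $b_i$ by a chain of intersecting balls with indices in $I(i)$. We add up \eqref{neigh} along the chain, using the equivalence of norms on $\Nu$, and apply \eqref{Pi} on $b_j$. This gives $d_i^{-\alpha}\int_{U_i}|u-P_i|^p\lesssim\sum_{j\in I(i)}E_j$. Now sum over $i$.
\end{proof}

\section{Main theorems}\label{s.main}

The first theorem contains \cite[Theorem~4.1]{ILTV} as the case $N=1$, $\mu=\sigma$.

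\begin{theorem}\label{t.local}
Let $\mu$ be elliptic and $0<\tau<1$. If $G$ satisfies the visual boundary condition \eqref{visual}, then
\begin{equation}\label{localhardy}
H(u)\le C\,\E^\tau_\mu(u;G)\qquad\text{for all }u\in C_0^\infty(G;\R^N).
\end{equation}
More precisely, an open set satisfies \eqref{localhardy} if and only if it satisfies \eqref{weighted}.
\end{theorem}

\begin{theorem}\label{t.regional}
Assume \eqref{class}. The following are equivalent for every open set $G$.
\begin{itemize}
\item[(1)] $G$ admits a $\mu$-Hardy inequality.
\item[(2)] $G$ satisfies the $(s,p)$-Hardy inequality \eqref{hardy}.
\item[(3)] There is $K$ such that, for all balls $B$ of radius $r$ and all $t>0$,
\begin{equation}\label{volume}
\int_{B\cap\{d>t\}}d^{-sp}\,dx\le K\Big(\frac{|G\cap2B|}{r^{sp}}+\frac{|2B\cap\{0<d\le t\}|}{t^{sp}}\Big).
\end{equation}
\end{itemize}
The implications $(1)\Rightarrow(3)\Leftrightarrow(2)$ hold for every spectral measure.
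\end{theorem}

For the third theorem, let $N=1$ and $L\ge1$. We put
\[
c_{ij}=\min\{d_i,d_j\}^n\max\{d_i,d_j\}^{-sp}
\]
if $|x_i-x_j|\le L\max\{d_i,d_j\}$ and some line with direction in $\Sigma_\mu$ meets both $b_i$ and $b_j$. Otherwise $c_{ij}=0$.

\begin{theorem}\label{t.scalar}
Let $N=1$ and let $\mu$ be elliptic. Then $G$ admits a $\mu$-Hardy inequality if and only if there are $L$ and $K$ such that, for every finite set $A$ of indices,
\begin{equation}\label{iso}
\sum_{i\in A}d_i^{\,n-sp}\le K\sum_{i\in A,\ j\notin A}c_{ij}.
\end{equation}
\end{theorem}

\subsection{A dichotomy}
We first test the Hardy inequalities on functions that vanish near a given finite family of balls $B(z_k,r_k)$, $k\ge1$. The family may be empty. Write
\[
F(a)=\bigcup_k\{y:|y-z_k|+d(y)<ar_k\}.
\]

\begin{lemma}\label{l.test}
Let $B=B(z,r)$ and $t>0$. Assume one of the following.
\begin{itemize}
\item[(a)] $G$ admits a $\nu$-Hardy inequality for some spectral measure $\nu$, and $G\cap2B\subset U\subset G$.
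\item[(b)] $G$ satisfies \eqref{weighted}, $d(z)\le r$, and $U$ is a component of $B'\cap\{d>t'\}$, where $B'\supset\overline{2B}$ is a ball and $0<t'<t/2$.
\end{itemize}
Then
\[
\int_{(U\cap B\cap\{d>t\})\setminus F(2)}d^{-\alpha}\lesssim\frac{|U\cap2B|}{r^\alpha}+\sum_kr_k^{n-\alpha}+\frac{|(U\cap2B\cap\{d\le t\})\setminus F(1)|}{t^\alpha}.
\]
\end{lemma}

\begin{proof}
Let
\[
f_0(y)=1-h\Big(\frac{|y-z|}r\Big),\qquad f_k(y)=h\Big(\frac{|y-z_k|+d(y)}{r_k}\Big),\qquad\psi=h(2d/t),
\]
and put $f=\min_{k\ge0}f_k$ and $g=f\psi$. Then $g$ is Lipschitz, is supported in $\overline{2B}\cap\{d\ge t/2\}$, and equals $1$ on the domain of integration. Also $f=0$ on $F(1)$.

(a) We test with $gv$, where $v$ is a unit vector. If $x,y\in G$ and $d(x)\le d(y)$, then
\[
|g(x)-g(y)|^p\lesssim\sum_{k\ge0}|f_k(x)-f_k(y)|^p+f(x)^p|\psi(x)-\psi(y)|^p.
\]
The term $k=0$ vanishes unless $x$ or $y$ lies in $G\cap2B$. A term with $k\ge1$ vanishes unless $x$ or $y$ lies in $B(z_k,2r_k)$. The last term vanishes unless $x\in2B\setminus F(1)$ and $d(x)\le t$. Apply (J1) to each term.

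(b) The function $g\chi_U$ is Lipschitz and has compact support in $U$. Almost everywhere, we have $d\le3r$ where $\nabla f_0\neq0$, $d\le2r_k$ where $\nabla f_k\ne0$, and $d\le t$ where $\nabla\psi\ne0$. Since $p>\alpha$, inserting $g\chi_U$ in \eqref{weighted} gives the claim.
\end{proof}

We treat two settings at the same time.
\begin{itemize}
\item[(L)] $\mu$ is elliptic, $G$ satisfies \eqref{weighted}, cells are local, and $\mathcal F(u)=\E^\tau_\mu(u;G)$.
\item[(R)] $\alpha<1$, $\mu$ is totally elliptic, $G$ satisfies \eqref{hardy}, cells are regional, and $\mathcal F(u)=\E_\mu(u;G)$.
\end{itemize}
It is essential in the next lemma that $\theta$ does not depend on $\Lambda$.

\begin{lemma}\label{l.dich}
Assume \textup{(L)} or \textup{(R)}. There is $\theta>0$ such that for each $\Lambda=2^J$, $J=1,2,\dots$, there is $\rho\in(0,1/4)$ with the following property. If $x\in G$, $U$ is the cell of $x$, and $B=B(x,\Lambda d(x))$, then
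\begin{equation}\label{dense}
|U\cap B|\ge\theta|B|
\end{equation}
or
\begin{equation}\label{thick}
\Lambda^nd(x)^{n-\alpha}\sup_B|P|^p\le(\rho\,d(x))^{-\alpha}\int_{U\cap\{d\le\rho d(x)\}}|P|^p\qquad\text{for all }P\in\Nu.
\end{equation}
\end{lemma}

\begin{proof}
After a translation and a dilation, $x=0$ and $d(0)=1$. Write $B_r=B(0,r)$. Then $B_{1/2}\subset U$, and $1/2<d<3/2$ on $B_{1/2}$. Below, $\eps>0$ is a small constant. Neither $\eps$ nor the implied constants depend on $\Lambda$ or $\rho$.

Let $P\in\Nu$ with $\sup_{B_\Lambda}|P|=1$. Take $\delta$, $z_k$ and $r_k$ from Lemma~\ref{l.null}(b) with $R=3\Lambda$, and let $\rho<\min\{\delta,1/4\}$. Note that $|F(8)|\lesssim\eps$. If $y\in U\setminus F(2)$ and $d(y)\le\rho$, then $|y-z_k|\ge r_k$ for all $k$, and so $|P(y)|\ge\delta$. Therefore it suffices to prove that, if \eqref{dense} fails, then
\[
W:=\rho^{-\alpha}\,|(U\cap\{d\le\rho\})\setminus F(2)|
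\]
has a lower bound that is independent of $x$ and $P$ and tends to infinity as $\rho\to0$.

\emph{The case $\alpha>1$.} We are in setting (L), and we take $\theta=1/2$. Let
\[
g(y)=\chi_U(y)\,h\Big(\frac{2d(y)}\rho\Big)\min_kh\Big(\frac{|y-z_k|+d(y)}{2r_k}\Big),
\]
an empty minimum being $1$. This function is Lipschitz in $B_\Lambda$, because $d=\rho/3$ on $\partial U\cap B_{3\Lambda}$. It equals $1$ on $B_{1/2}\setminus F(4)$ and vanishes on $F(2)$. If \eqref{dense} fails, it vanishes on half of $B_\Lambda$. The Sobolev--Poincar\'e inequality then gives
\[
1\lesssim\|g\|_{L^{n/(n-1)}(B_\Lambda)}\lesssim\int_{B_\Lambda}|\nabla g|\lesssim\sum_kr_k^{n-1}+\rho^{\alpha-1}W.
\]
For small $\eps$ we obtain $W\gtrsim\rho^{1-\alpha}$, as required.

\emph{The case $\alpha\le1$.} Now $\sum_kr_k^{n-\alpha}\le\eps$. Put
\[
V(r)=|U\cap B_r|,\qquad w(t)=t^{-\alpha}\,|(U\cap B_\Lambda\cap\{d\le t\})\setminus F(4)|.
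\]
Suppose first that $w(t)\le\eps$ for some $t\in[\rho,1/4]$. We show that \eqref{dense} holds. Let $r=2^j$, $0\le j<J$, and $S=(U\cap B_r\cap\{d>t\})\setminus F(8)$. Then
\[
|(U\cap B_r)\setminus S|\le|F(8)|+w(t)\lesssim\eps.
\]
So, for small $\eps$, the set $S$ contains half of $U\cap B_r$ and half of $B_{1/2}$. In particular $\int_Sd^{-\alpha}\gtrsim1$. Lemma~\ref{l.test}, with the radii $4r_k$, gives $\int_Sd^{-\alpha}\lesssim r^{-\alpha}V(2r)+\eps$. For small $\eps$ the last term is absorbed, and
\[
\int_Sd^{-\alpha}\lesssim r^{-\alpha}V(2r).
\]
If $y\in S$, then $\rho<d(y)<2r$, so that $B(y,d(y)/2)\subset U\cap B_{2r}$. Thus $d^n\lesssim V(2r)$ on $S$, and we conclude that $V(r)\lesssim r^{-\alpha}V(2r)^{1+\alpha/n}$. For the densities $\theta_j=V(2^j)/|B_{2^j}|$ this reads
\[
\theta_j\le C_1\theta_{j+1}^{1+\alpha/n},\qquad0\le j<J.
\]
Let $\theta=\min\{2^{-n},C_1^{-n/\alpha}\}$. Then $\theta_{j+1}<\theta$ implies $\theta_j<\theta$. Since $\theta_0\ge2^{-n}$, we must have $\theta_J\ge\theta$, which is \eqref{dense}.

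Hence, if \eqref{dense} fails, then $w>\eps$ on $[\rho,1/4]$. We use Fubini's theorem, and then Lemma~\ref{l.test} for the ball $B_\Lambda$, the radii $2r_k$ and $t=\rho$:
\[
\eps\log\frac1{4\rho}\le\int_\rho^{1/4}w(t)\,\frac{dt}t\le\frac1\alpha\int_{(U\cap B_\Lambda)\setminus F(4)}\max\{d,\rho\}^{-\alpha}\lesssim\Lambda^{n-\alpha}+W.
\]
This is the required lower bound.
\end{proof}

\begin{proposition}\label{p.grad}
Assume \textup{(L)} or \textup{(R)}. For all $L\ge1$, $\eps>0$ and $u\in C_0^\infty(G;\R^N)$,
\[
\sum_id_i^{\,n+p-\alpha}\sup_{B(x_i,Ld_i)}|DP_i|^p\le\eps H(u)+C_{L,\eps}\,\mathcal F(u).
\]
\end{proposition}

\begin{proof}
Let $\Lambda=2^J\ge L$, take $\rho$ from Lemma~\ref{l.dich}, and put $M_i=\sup_{B(x_i,\Lambda d_i)}|P_i|^p$. By Markov's inequality, the sum to be estimated is at most $C\Lambda^{-p}\sum_id_i^{\,n-\alpha}M_i$. By \eqref{dense} and \eqref{remez}, or else by \eqref{thick},
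\[
d_i^{\,n-\alpha}M_i\lesssim\Lambda^{-n}\Big(d_i^{-\alpha}\int_{U_i}|P_i|^p+(\rho d_i)^{-\alpha}\int_{U_i\cap\{d\le\rho d_i\}}|P_i|^p\Big).
\]
We insert $|P_i|^p\lesssim|u|^p+|u-P_i|^p$ and sum over $i$. The terms with $u-P_i$ are controlled by Lemma~\ref{l.cell}. Both terms with $u$ are controlled by \eqref{layer}, since $d\le6\Lambda d_i$ on $U_i$. The result is
\[
\Lambda^{-p}\sum_id_i^{\,n-\alpha}M_i\le C\Lambda^{\alpha-p}H(u)+C_\Lambda\,\mathcal F(u),
\]
with $C$ independent of $\Lambda$. As $\alpha<p$, it remains to choose $\Lambda$ large.
\end{proof}

\subsection{Short jumps}
The last step of the next proof compares distant Whitney layers, in the manner of \cite{Dy,DV1}. For $p>1$ it could be replaced by the result of \cite{KL}.

\begin{proof}[Proof of Theorem~\ref{t.local}]
Assume \eqref{weighted} and apply it to the components of $\tilde u$. By \eqref{smooth} and Proposition~\ref{p.grad},
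\[
H(u)\lesssim H(u-\tilde u)+\int_G|D\tilde u|^pd^{\,p-\alpha}\lesssim\eps H(u)+C_\eps\,\E^\tau_\mu(u;G).
\]
Since $H(u)<\infty$, a small $\eps$ gives \eqref{localhardy}.

Conversely, $|\eta\cdot(u(x+t\omega)-u(x))|^p\le|t|^p\int_0^1|\eta\cdot\partial_\omega u(x+at\omega)|^p\,da$. If $|t|<\tau d(x)$ and $y=x+at\omega$, then $|t|<d(y)/(1-\tau)$. Changing the variable from $x$ to $y$ and integrating in $t$, we get
\begin{equation}\label{upper}
\E^\tau_\mu(u;G)\lesssim\int_G\Big(\int|\eta\cdot\partial_\omega u(y)|^p\,d\mu\Big)d(y)^{p-\alpha}\,dy.
\end{equation}
So \eqref{localhardy}, applied to scalar multiples of a fixed vector, implies \eqref{weighted}.

Finally, assume \eqref{visual}. By the equivalence just proved, it suffices to verify \eqref{localhardy} for $N=1$ and $\mu=\sigma$. Then the $P_i$ are constants. Let $0<r<1/8$, and use local cells with $\Lambda=c$ and $\rho=r/c$. By \eqref{visual}, a maximal $4rd_i$-separated subset $\{w_k\}$ of $\vb_{x_i,c}G$ has at least $C_0(4r)^{-\lambda}$ points. Let $y_k$ be the point at arc length $rd_i$ on a John curve from $w_k$ to $x_i$. The balls $B(y_k,rd_i/(2c))$ are pairwise disjoint, and $rd_i/(2c)<d<2rd_i$ on them. The rest of the curve joins $y_k$ to $x_i$ within $U_i$, so these balls lie in $U_i$. Hence $|U_i\cap\{d\le2rd_i\}|\gtrsim r^{n-\lambda}d_i^{\,n}$, and
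\[
d_i^{\,n-\alpha}|P_i|^p\lesssim r^{\lambda+\alpha-n}(2rd_i)^{-\alpha}\int_{U_i\cap\{d\le2rd_i\}}\big(|u|^p+|u-P_i|^p\big).
\]
Now \eqref{Pi}, \eqref{layer} and Lemma~\ref{l.cell} give
\[
H(u)\lesssim\E^\tau_\sigma(u;G)+\sum_id_i^{\,n-\alpha}|P_i|^p\lesssim r^{\lambda+\alpha-n}H(u)+C_r\,\E^\tau_\sigma(u;G).
\]
Since $\lambda+\alpha>n$, a small $r$ completes the proof.
\end{proof}

\subsection{All jumps}
We need two consequences of the volume condition \eqref{volume}, which is a truncated form of a condition of Aikawa~\cite{Ai}.

\begin{lemma}\label{l.osc}
If \eqref{volume} holds, then there is $L\ge1$ such that
\[
H(u)\lesssim\sum_id_i^{-\alpha}\inf_{a\in\R^N}\int_{G\cap B(x_i,Ld_i)}|u-a|^p,\qquad u\in C_0^\infty(G;\R^N).
\]
\end{lemma}

\begin{proof}
Let $J\ge1$ be an integer. For each $r=2^j$, $j\in\Z$, put $t=2^{-J}r$ and cover $\R^n$ by balls $B$ of radius $r$ whose doubles have bounded overlap. Keep those for which $S_B=B\cap\{t<d\le r\}$ is non-empty. Then $d\le4r$ on $2B$. For $a\in\R^N$ we use $|u|^p\lesssim|a|^p+|u-a|^p$, then \eqref{volume}, and then $|a|^p\lesssim|u|^p+|u-a|^p$. This gives
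\[
\int_{S_B}|u|^pd^{-\alpha}\lesssim r^{-\alpha}\int_{G\cap2B}|u|^p+t^{-\alpha}\int_{2B\cap\{0<d\le t\}}|u|^p+t^{-\alpha}\inf_a\int_{G\cap2B}|u-a|^p.
\]
Sum over all the balls kept. Each point of $G$ lies in at least $J$ sets $S_B$, so the left-hand sides add up to at least $JH(u)$. By summing geometric series, the first two terms on the right add up to at most $CH(u)$, with $C$ independent of $J$. We fix $J$ so large that they are absorbed.

To each $B$ assign an index $i$ such that $b_i$ meets $S_B$. Then $t/2\le d_i\le2r$, and $2B\subset B(x_i,Ld_i)$ with $L=7\cdot2^J$. Each index is used boundedly many times, and the claim follows.
\end{proof}

The jumps that leave $G$ are described by
\[
k_\omega(x)=\int_\R\frac{1-\chi_G(x+t\omega)}{|t|^{1+\alpha}}\,dt,\qquad\mathcal K(u)=\int\!\int_G|\eta\cdot u|^p\,k_\omega\,dx\,d\mu.
\]
Indeed, $\E_\mu(u;\R^n)=\E_\mu(u;G)+2\mathcal K(u)$. For $\alpha>1$ we estimate $\mathcal K$ by the reduction to lines of Loss and Sloane~\cite{LS}. For $\alpha=1$ the one-dimensional inequality is false, and we work in tubes.

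\begin{lemma}\label{l.kill}
Let $\mu$ be elliptic and $u\in C_0^\infty(G;\R^N)$. If $\alpha>1$, then $\mathcal K(u)\lesssim\E_\mu(u;G)$. If $\alpha=1$ and \eqref{volume} holds, then $\mathcal K(u)\lesssim\eps H(u)+C_\eps\,\E_\mu(u;G)$ for all $\eps\in(0,1)$.
\end{lemma}

\begin{proof}
Let $\alpha>1$. By \cite{Dy,LS}, every open interval $I\subsetneq\R$ satisfies
\[
\int_I\frac{|f(a)|^p}{\dist(a,\partial I)^\alpha}\,da\le C(s,p)\int_I\int_I\frac{|f(a)-f(a')|^p}{|a-a'|^{1+\alpha}}\,da\,da',\qquad f\in C_0^\infty(I).
\]
Apply this to $\eta\cdot u$ on the components $I$ of the intersection of $G$ with a line of direction $\omega$. On $I$ we have $k_\omega\lesssim\dist(\cdot,\partial I)^{-\alpha}$, and $k_\omega=0$ if $I$ is the whole line. Integration over the lines and with respect to $\mu$ gives the claim.

Let $\alpha=1$. Fix $i$ and $(\omega,\eta)\in\spt\mu$, and dilate so that $d_i=1$. Put
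\[
q=\eta\cdot P_i,\qquad M=\sup_{2b_i}|q|,\qquad T=\{y+t\omega:y\in2b_i,\ |t|<1/\eps\}.
\]
The polynomial $q$ is constant in the direction $\omega$. We claim that there is $\rho=\rho(\eps)>0$, independent of $u$, $i$, $\omega$ and $\eta$, such that
\begin{equation}\label{tube}
\int_{b_i}|q|^pk_\omega\le C\eps M^p+\frac{\eps^{n+1}}\rho\int_{T\cap\{0<d\le\rho\}}|q|^p.
\end{equation}
On $b_i$ we have $d\ge1/2$ and $k_\omega\le4$. Let $S$ be the set of $x\in b_i$ with
\[
|q(x)|>\eps M\qquad\text{and}\qquad|\{t:|t|<1/\eps,\ x+t\omega\notin G\}|>\eps.
\]
At each point of $b_i\setminus S$, either $|q|\le\eps M$ or $k_\omega\le6\eps$. So \eqref{tube} holds if $|S|\le\eps$.

Suppose that $|S|>\eps$. By Fubini's theorem, there is $t_0$ with $|t_0|<1/\eps$ and $|\{x\in S:x+t_0\omega\notin G\}|\ge\eps^3/2$. By Markov's inequality there is $\delta\simeq\eps$, $\delta\le\kappa/2$, such that $|q|\ge\eps M/2$ on $B(x,2\delta)$ for all $x\in S$. Cover $S$ by at most $C\delta^{-n}$ balls $B(x,\delta)$ with $x\in S$. For one of them,
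\[
|B(x+t_0\omega,\delta)\setminus G|\ge\gamma|B(x,\delta)|,\qquad\text{where }\gamma\simeq\eps^3\text{ and }\gamma\le1/2.
\]
But $B(x,\delta)\subset G$. By continuity, some ball $B=B(x+t_1\omega,\delta)$, with $t_1$ between $0$ and $t_0$, satisfies $|B\setminus G|=\gamma|B|$. Moreover $2B\subset T$, and $|q|\ge\eps M/2$ on $2B$.

Write $m(B,a)=a^{-1}|B\cap\{0<d\le a\}|$ and let $0<a<1$. The function $\min\{1,d/a\}$ vanishes on $B\setminus G$, so the $L^1$-Poincar\'e inequality gives $|B\cap\{d>a\}|\le C_\eps m(B,a)$. Also $|B\cap\{0<d\le a\}|\le m(B,a)$. Since $|B\cap G|\ge|B|/2$, it follows that $m(B,a)\ge c_\eps>0$. By Fubini's theorem and \eqref{volume},
\[
c_\eps\log\frac1\rho\le\int_\rho^1m(B,a)\,\frac{da}a\le\int_{B\cap G}\frac{dx}{\max\{d,\rho\}}\lesssim1+m(2B,\rho).
\]
Choose $\rho$ so small that this forces $\eps^{n+1}(\eps/2)^pm(2B,\rho)\ge4|b_i|$. Then the last term in \eqref{tube} is at least $4|b_i|M^p$, and \eqref{tube} follows.

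Next we apply Lemma~\ref{l.transport} to the scalar function $\eta\cdot(u-P_i)$, the Dirac mass at $\omega$, the ball $4b_i$, and $Y=T\cap G$. Here \eqref{chord} holds with constant $1$. Together with \eqref{Pi} this gives
\[
\int_{T\cap G}|\eta\cdot u-q|^p\le C_\eps\big(E_i+\E_{\delta_{(\omega,\eta)}}(u;4b_i,G)\big).
\]
Also $M^p\lesssim\int_{b_i}|u|^p+E_i$. Inserting these bounds and \eqref{Pi} in \eqref{tube}, and undoing the dilation, we find that
\begin{align*}
\int_{b_i}|\eta\cdot u|^pk_\omega\lesssim{}&\frac\eps{d_i}\int_{b_i}|u|^p+\frac{\eps^{n+1}}{\rho d_i}\int_{B(x_i,2d_i/\eps)\cap\{0<d\le\rho d_i\}}|u|^p\\
&+C_\eps\big(E_i+\E_{\delta_{(\omega,\eta)}}(u;4b_i,G)\big).
\end{align*}
Integrate with respect to $\mu$, sum over $i$, and use \eqref{layer} with $\Lambda=2/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.regional}]
Each of (1) and (2) implies (3), by Lemma~\ref{l.test}(a) with an empty family of balls. Condition (3) implies (2), by Lemma~\ref{l.osc} and Lemma~\ref{l.cell} for the totally elliptic measure $\sigma$, whose polynomials $P_i$ are constants.

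Now assume \eqref{class}, (2) and (3). If $\alpha<1$, take $a=P_i(x_i)$ in Lemma~\ref{l.osc}. This gives
\[
H(u)\lesssim\sum_id_i^{-\alpha}\int_{G\cap B(x_i,Ld_i)}|u-P_i|^p+\sum_id_i^{\,n+p-\alpha}\sup_{B(x_i,Ld_i)}|DP_i|^p,
\]
and we apply Lemma~\ref{l.cell} and Proposition~\ref{p.grad} in setting (R). If $\alpha\ge1$, then (2) and Lemma~\ref{l.whole} give
\[
H(u)\lesssim|u|^p_{W^{s,p}(\R^n)}\lesssim\E_\mu(u;G)+\mathcal K(u),
\]
and we apply Lemma~\ref{l.kill}. In both cases $H(u)\lesssim\eps H(u)+C_\eps\,\E_\mu(u;G)$ for all small $\eps$, which proves (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.intro}]
Part (1) is Theorem~\ref{t.local} for $N=1$ and $\mu=\sum_k\delta_{e_k}$. For part (2), let $N=n$ and let $\mu$ be the image of $\sigma$ under $\omega\mapsto(\omega,\omega)$. This measure is totally elliptic, and in polar coordinates $\E_\mu(u;G)$ is twice the double integral in question. So Theorem~\ref{t.regional} applies.
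\end{proof}

\subsection{Scalar kernels}
The passage from sets to functions below is the discrete Cheeger argument; see~\cite{Do}.

\begin{proof}[Proof of Theorem~\ref{t.scalar}]
Assume \eqref{iso}. We have
\begin{equation}\label{degree}
\sum_jc_{ij}\lesssim d_i^{\,n-\alpha}.
\end{equation}
For $d_j\le d_i$ this follows from the disjointness of the balls $\frac1{10}b_j$, and for $d_j>d_i$ from \eqref{count}. The $P_i$ are constants. Apply \eqref{iso} to the sets $\{i:|P_i|^p>a\}$ and integrate over $a>0$:
\[
\sum_id_i^{\,n-\alpha}|P_i|^p\le K\sum_{i,j}c_{ij}\big||P_i|^p-|P_j|^p\big|\le K\sum_{i,j}c_{ij}\big(\eps|P_i|^p+C_\eps|P_i-P_j|^p\big).
\]
By \eqref{degree}, the first term on the right is absorbed for small $\eps$. Let $Y_i$ be the union of the balls $b_j$ with $c_{ij}>0$ and $d_j\le d_i$. For such $j$ we average $|P_i-P_j|^p\lesssim|u-P_i|^p+|u-P_j|^p$ over $b_j$. By symmetry and \eqref{degree},
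\[
\sum_{i,j}c_{ij}|P_i-P_j|^p\lesssim\sum_id_i^{-\alpha}\int_{Y_i}|u-P_i|^p+\sum_jd_j^{-\alpha}\int_{b_j}|u-P_j|^p.
\]
Each point of $Y_i$ lies on a line with direction in $\Sigma_\mu$ that meets $3b_i$. By Lemma~\ref{l.transport}(iii) with $b=4b_i$, and by \eqref{Pi}, the right-hand side is at most $C\E_\mu(u;G)$. One more use of \eqref{Pi} gives the $\mu$-Hardy inequality.

Conversely, test the $\mu$-Hardy inequality with $g=\sum_{i\in A}\phi_i$, for which $H(g)\gtrsim\sum_{i\in A}d_i^{\,n-\alpha}$. Write $D=\max\{d(x),d(y)\}$. By (J2), there is $L'$, independent of $A$, such that the jumps with $|x-y|\ge L'D$ can be absorbed in $H(g)$. Consider one of the other jumps, with direction in $\Sigma_\mu$ and $g(x)\ne g(y)$. There are indices $i,j$, exactly one of them in $A$, such that $x\in b_i$ and $y\in b_j$. Then $c_{ij}>0$ for $L=2L'+1$. Since $0\le g\le1$ and $|\nabla g|\lesssim1/d$, we have $|g(x)-g(y)|\lesssim\min\{1,|x-y|/D\}$. By (J1), applied to the smaller ball, the jumps between $b_i$ and $b_j$ contribute at most $Cc_{ij}$. This proves \eqref{iso}.
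\end{proof}

\section{Counterexamples}\label{s.counter}

The assumptions on $\mu$ in Theorems~\ref{t.local} and~\ref{t.regional} cannot be weakened.

\begin{theorem}\label{t.counter}
\textup{(1)} If $\nu$ is not elliptic, then some open set satisfies \eqref{visual}, and hence \eqref{hardy}, but admits no $\nu$-Hardy inequality.

\textup{(2)} If $sp<1$ and $\nu$ is not totally elliptic, then some bounded open set satisfies \eqref{hardy} but admits no $\nu$-Hardy inequality.

\textup{(3)} Let $sp<1$, $N=1$, and let $\mu,\nu$ be elliptic. The $\mu$-Hardy inequality implies the $\nu$-Hardy inequality on all open sets if and only if $\Sigma_\mu\subset\Sigma_\nu$.
\end{theorem}

\subsection{Perforated sets}
Fix $\lambda$ with $\max\{0,n-\alpha\}<\lambda<n$, and put $a=2^{-n/\lambda}<1/2$. For a closed cube $Q$, let $K_Q$ be the Cantor set obtained from $\frac12Q$ by repeatedly replacing each cube $R$ with its $2^n$ corner cubes of side $a\ell(R)$. It is a product of $n$ Cantor sets. By the mass distribution principle, $\Ha^\lambda_\infty(K_Q\cap R)\gtrsim\ell(R)^\lambda$ for every construction cube $R$.

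\begin{lemma}\label{l.perf}
Let $D$ be either $\R^n$, tiled by the unit lattice cubes $Q$, or a ball, tiled by its Whitney cubes $Q$. Then the open set $G_0=D\setminus\bigcup_QK_Q$ satisfies \eqref{visual}.
\end{lemma}

\begin{proof}
The complement of $D$ and the sets $K_{Q'}$, $Q'\ne Q$, are at distance at least $\ell(Q)/C$ from $Q$. Hence $d\simeq\dist(\cdot,K_Q)$ on $Q$. Let $x\in Q\cap G_0$, and take a construction cube $R$ with $\ell(R)\simeq d(x)$ that contains a point of $K_Q$ nearest to $x$. Some coordinate of $x$ is at distance at least $d(x)/\sqrt n$ from the corresponding factor of $K_Q$. Every coordinate of the center of a construction cube $R'$ is at distance $(\frac12-a)\ell(R')$ from its factor.

Join $x$ to the center of $R$ by changing one coordinate at a time, the distinguished coordinate last. Given $w\in K_Q\cap R$, continue through the centers of the construction cubes that shrink to $w$, again changing one coordinate at a time. The curve stays in $Q$. The piece that ends at the center of $R'$ has length at most $C\ell(R')$. Since $n\ge2$, we have $d\gtrsim\ell(R')$ on this piece. Thus $K_Q\cap R\subset\vb_{x,c}G_0$ for a uniform $c$.
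\end{proof}

\subsection{Proof of Theorem~\ref{t.counter}}
(1) There are unit vectors $\xi$ and $v$ with $(\omega\cdot\xi)(\eta\cdot v)=0$ for $\nu$-almost all $(\omega,\eta)$. Let $G$ be the periodic set of Lemma~\ref{l.perf}, rotated so that it contains the slab $\{|x\cdot\xi|<1/4\}$. The function $d$ is bounded. Let $x'$ be the projection of $x$ to $\xi^\perp$. For non-zero $f\in C_0^\infty(-\frac14,\frac14)$ and $\zeta\in C_0^\infty(\xi^\perp)$, put $u_R(x)=f(x\cdot\xi)\,\zeta(x'/R)\,v$. Only directions $\omega\perp\xi$ contribute to the energy, so (J1) gives $\E_\nu(u_R;G)\le CR^{n-1-\alpha}$. But $H(u_R)\ge R^{n-1}/C$. Let $R\to\infty$.

(2) and (3). The `if' part of (3) follows from Theorem~\ref{t.scalar}, because the numbers $c_{ij}$ increase with $\Sigma_\mu$. In (2) put $\mu=\sigma$, and in (3) assume that $\Sigma_\mu\not\subset\Sigma_\nu$. In both cases there are an open symmetric set $\Gamma$, a direction $\omega_0\in\Gamma\cap\Sigma_\mu$, and a unit vector $v$ such that $\eta\cdot v=0$ for $\nu$-almost all $(\omega,\eta)$ with $\omega\in\Gamma$.

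Let $G_0$ be the bounded set of Lemma~\ref{l.perf}, translated and dilated so that it contains $b=B(0,2)$. Put $B=B(R\omega_0,1)$ and $G=G_0\cup B$. We take $R$ so large that $B$ and $G_0$ have disjoint closures and every line that meets both has its direction in $\Gamma$.

For $u_t=h(2d/t)\chi_Bv$, the jumps between $B$ and $G_0$ do not contribute to $\E_\nu$. By (J1), $\E_\nu(u_t;G)\le Ct^{1-\alpha}\to0$ as $t\to0$, while $H(u_t)$ stays bounded away from zero. So $G$ admits no $\nu$-Hardy inequality.

It remains to prove the $\mu$-Hardy inequality for $u\in C_0^\infty(G)$. Constants may now depend on $G$. By Theorem~\ref{t.local}, $\int_{G_0}|u|^pd^{-\alpha}\lesssim\E_\mu(u;G)$. Lemma~\ref{l.transport}(iii), with $Y=B$, then gives $\int_B|u|^p\lesssim\E_\mu(u;G)$. Since $\alpha<1$, Hardy's inequality $\int_0^\infty|f|^pt^{-\alpha}\,dt\lesssim\int_0^\infty|f'|^pt^{p-\alpha}\,dt$ holds for Lipschitz functions $f$ that vanish for large $t$. We apply it along the radii of $B$, after a cut-off near the center, and obtain
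\[
\int_B|\tilde u|^pd^{-\alpha}\lesssim\int_B|\nabla\tilde u|^pd^{\,p-\alpha}+\int_B|\tilde u|^p.
\]
The last sum in \eqref{smooth} vanishes for the scalar measure $\mu$. Hence
\[
\int_B|u|^pd^{-\alpha}\lesssim\E_\mu(u;G)+\int_B|u|^p\lesssim\E_\mu(u;G),
\]
and the proof is complete.\qed

\section{Applications}\label{s.appl}

\subsection{Zero extension and Korn's inequality}
A Hardy inequality controls the zero extension \cite[\S6]{ILTV}. Rutkowski~\cite{Ru} observed that, in the same way, the Hardy--Korn inequality implies the first fractional Korn inequality. Our theorems supply the hypothesis of this argument.

\begin{corollary}
If \eqref{class} holds and $G$ satisfies \eqref{hardy}, then
\[
|u|^p_{W^{s,p}(\R^n)}\le C\,\E_\mu(u;G),\qquad u\in C_0^\infty(G;\R^N).
\]
If $\mu$ is elliptic and $G$ satisfies \eqref{visual} or \eqref{weighted}, the same holds with $\E^\tau_\mu(u;G)$ on the right.
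\end{corollary}

\begin{proof}
By (J2) with $L=\tau$, we have $\E_\mu(u;\R^n)\le2\E^\tau_\mu(u;G)+CH(u)$. Combine this with Lemma~\ref{l.whole} and Theorem~\ref{t.regional} or Theorem~\ref{t.local}.
\end{proof}

For instance, take $2n-1$ unit vectors $\omega_k$, any $n$ of which are linearly independent. The measure $\sum_k\delta_{(\omega_k,\omega_k)}$ is elliptic, since two hyperplanes contain at most $2n-2$ of these vectors. So under \eqref{visual}, short longitudinal differences in $2n-1$ directions control the whole Gagliardo seminorm of a vector field.

\subsection{The symmetric gradient}

\begin{corollary}
Let $1\le p<\infty$ and $0<\beta<p$. An open set $G$ satisfies
\[
\int_G|u|^pd^{\,\beta-p}\,dx\le C\int_G|Du+Du^T|^pd^{\,\beta}\,dx,\qquad u\in C_0^\infty(G;\R^n),
\]
if and only if it satisfies the scalar inequality \eqref{weighted} with $sp=p-\beta$.
\end{corollary}

\begin{proof}
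For necessity, take $u=fe_1$. For sufficiency, apply Theorem~\ref{t.local} and \eqref{upper} to an elliptic measure with $\eta=\omega$, and note that $2\,\omega\cdot\partial_\omega u=\omega\cdot(Du+Du^T)\omega$.
\end{proof}

\end{document}
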